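\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\Gamma}
\newcommand{\sv}{\mathsf{V}}
\newcommand{\se}{\mathsf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\sol}{\mathfrak{sol}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oS}{\overline{S}}
\newcommand{\barf}{\overline{f}}
\newcommand{\cdga}{\ensuremath{\mathsf{cdga}}}
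\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[A degree count on partial configuration spaces]{On partial configuration
spaces of Riemann surfaces: admissible maps by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berceanu, M\u acinic, Papadima and Popescu classified the admissible maps from a
partial configuration space of a compact Riemann surface onto curves of negative
Euler characteristic. We prove their theorem, in all genera at once, by counting
the zeros and poles of one section of a line bundle on a curve. The proof uses
no algebraic models and no cohomology jump loci. We also give short proofs of
their two companion theorems, on Malcev Lie algebras and on rank $2$ flat
connections.
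\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sec:intro}

Let $\Sigma$ be a smooth projective complex curve of genus $g$, and let
$\G=(\sv,\se)$ be a finite simple graph with $n$ vertices. Removing from
$\Sigma^{\sv}$ the union $D_{\G}$ of the diagonals $\Delta_{ij}=\{z_i=z_j\}$,
$ij\in\se$, gives the {\em partial configuration space}
\[
M=F(g,\G)=\Sigma^{\sv}\setminus D_{\G}.
\]
A regular surjection $f\colon M\to S$ onto a smooth curve is {\em admissible} if
its generic fiber is connected, and {\em of general type} if $\chi(S)<0$. Two
such maps are equivalent if they differ by an isomorphism of the targets. We
write $\cE(M)$ for the set of classes of admissible maps of general type.

Complete subgraphs of $\G$ provide three kinds of examples:
\begin{itemize}
\item for $g\ge2$ and a vertex $i$, the map $f_i(z)=z_i$, onto $\Sigma$;
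\item for $g=1$ and an edge $ij$, the map $f_{ij}(z)=z_i-z_j$, onto
$\Sigma\setminus\{0\}$;
\item for $g=0$ and a $K_4$ with vertices $i,j,k,l$, the cross-ratio $f_{ijkl}$,
onto $\PP^1\setminus\{0,1,\infty\}$. Its value is the image of $z_l$ under the
M\"obius transformation taking $z_i,z_j,z_k$ to $0,1,\infty$.
\end{itemize}
Our main purpose is to give an elementary proof of the following theorem of
Berceanu, M\u acinic, Papadima and Popescu.

\begin{theorem}[{\cite[Theorem 1.1]{BMPP}}]
\label{thm:main1}
Each class in $\cE(F(g,\G))$ contains exactly one of the above maps, where one
map is taken for each vertex if $g\ge 2$, for each edge if $g=1$, and for each
$K_4$--subgraph if $g=0$.
\end{theorem}

The proof in \cite{BMPP} converts admissible maps into components of a resonance
variety, by theorems of Arapura \cite{A} and Dimca--Papadima \cite{DP}. That
variety is then computed in Dupont's model \cite{D}, separately for $g\ge2$,
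$g=1$ and $g=0$. The last case rests on the work of Schenck--Suciu \cite{SS} on
graphic arrangements. For $\G=K_n$ there are other approaches. Dimca \cite{Di}
treated genus $1$ through characteristic varieties. Lin \cite{L} found the
holomorphic maps to $\PP^1\setminus\{0,1,\infty\}$ in genus $0$, and Feler
\cite{F} those to $\Sigma\setminus\{0\}$ in genus $1$. Chen--Salter \cite{CS}
obtained results of this kind in every genus, starting from a rigidity theorem
for homomorphisms of pure surface braid groups.

Our proof, in Section \ref{sec:pencils}, needs none of these results. We freeze
all coordinates but one, and get a map $\phi$ from $\Sigma$ to the completion of
$S$. The derivative of $f$ with respect to a frozen coordinate is a meromorphic
section of a line bundle of degree $\deg\phi\cdot\chi(S)$. It has at most one
pole, which is simple. So either this derivative vanishes, or $\deg\phi=1$ and
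$\chi(S)=-1$. The three kinds of maps can be read off from this.

Freezing coordinates is a known device: in \cite{CS} it is combined with the de
Franchis theorem. It is also classical that maps are rigid when the tangent
bundle of the target is negative, cf.\ \cite{KO}. What we add is the observation
that a moving puncture contributes just one simple pole.

Two more theorems are stated in the introduction of \cite{BMPP}, and we prove
them as well. For these we keep the framework of that paper and shorten the
arguments. Nothing in this part is needed for Theorem \ref{thm:main1}.

Let $\kk$ be a field of characteristic zero. Let $H=H_1(\Sigma;\kk)$, with
intersection form $\langle\,,\rangle$ and symplectic basis $a^s,b^s$
($1\le s\le g$). The Lie algebra $L(g,\G)$ is generated by a copy
$\{u_i\mid u\in H\}$ of $H$ for each vertex $i$, and by elements $C_{ij}=C_{ji}$
for $ij\in\se$. {\em We always set $C_{ij}=0$ when $ij\notin\se$.} The
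relations, for $u,v\in H$ and distinct vertices $i,j,k,l$, are
\begin{gather}
\textstyle\sum_{j\ne i}C_{ij}=\sum_s[b^s_i,a^s_i], \label{r1}\\
[u_i,v_j]=\langle u,v\rangle\, C_{ij}, \label{r2}\\
[u_k,C_{ij}]=0, \label{r3}\\
[u_i+u_j,C_{ij}]=0, \label{r4}\\
[C_{ij},C_{kl}]=0,\qquad [C_{ij},C_{ik}+C_{jk}]=0. \label{r5}
\end{gather}
For $g=0$ only the generators $C_{ij}$, placed in degree $1$, and the relations
\eqref{r1} and \eqref{r5} are present. For $g\ge1$ the $u_i$ have degree $1$,
and they generate by \eqref{r2}. Recall that a finitely generated group is
{\em $1$--formal} if its Malcev Lie algebra is the completion of a quadratic Lie
algebra. All completions refer to the lower central series.

\begin{theorem}[{\cite[Theorem 1.2]{BMPP}}]
\label{thm:main2}
The Malcev Lie algebra of $\pi_1(F(g,\G))$ is the completion of $L(g,\G)$. For
$g\ge1$, the quadratic relations \eqref{r1}, \eqref{r2} and the cubic relations
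\eqref{r3} suffice to define $L(g,\G)$. The group fails to be $1$--formal
exactly when $g=1$ and $\G$ contains a triangle.
\end{theorem}

The proof is in Section \ref{sec:mal}. An induction on central extensions takes
the place of the bar construction, and non-formality follows from one
substitution. Earlier cases are due to Bezrukavnikov \cite{B} and Bibby--Hilburn
\cite{BH}. For other treatments of formality in genus $1$, see Pagaria \cite{P}
and Suciu \cite{Su}.

For the last statement, let $A$ be a commutative differential graded algebra (a
\cdga) and $\g$ a Lie algebra. The set of {\em flat connections} is
\[
\F(A,\g)=\{\Omega\in A^1\otimes\g\mid d\Omega+\tfrac12[\Omega,\Omega]=0\}.
\]
It contains the set $\F^1(A,\g)$ of all $\eta\otimes x$ with $d\eta=0$. Given a
representation $\theta\colon\g\to\mathfrak{gl}(V)$ with $0<\dim V<\infty$, let
$\Pi(A,\theta)$ consist of those $\eta\otimes x$ for which moreover
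$\det\theta(x)=0$. A flat $\Omega$ gives a differential
$d_\Omega=d+\theta(\Omega)$ on $A\otimes V$. The {\em resonance variety}
$\RR^1_1(A,\theta)$ is the set of flat $\Omega$ with
$H^1(A\otimes V,d_\Omega)\ne0$. We write $A(\oM,D)$ for Dupont's model of
$\oM\setminus D$, recalled in Section \ref{sec:mal}. We write a smooth curve as
$S=\oS\setminus B$, with $\oS$ smooth projective and $B$ finite.

\begin{theorem}[{\cite[Theorem 1.3]{BMPP}}]
\label{thm:main3}
Let $\kk=\C$ and $M=F(g,\G)$. If $g=0$, assume that $H^1(M)\ne0$. There is a
compactification $M=\oM\setminus D$ by a hypersurface arrangement such that each
$f\in\cE(M)$ extends to a regular map $\barf\colon\oM\to\oS$, and such that the
induced maps $f^*\colon A_f=A(\oS,B)\to A=A(\oM,D)$ satisfy
\begin{align}
\F(A,\g)&=\F^1(A,\g)\cup\bigcup_{f\in\cE(M)}f^*\F(A_f,\g), \label{eq:flat}\\
\RR^1_1(A,\theta)&=\Pi(A,\theta)\cup\bigcup_{f\in\cE(M)}f^*\F(A_f,\g),
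\label{eq:res}
\end{align}
for $\g=\ssl_2$ or its Borel subalgebra $\sol_2$, and for every $\theta$.
\end{theorem}

We prove this in Section \ref{sec:sl2} by solving \eqref{r1}--\eqref{r5} in
$\ssl_2$. No prior knowledge of rank one resonance is required.

\section{Admissible maps and a degree count}
\label{sec:pencils}

This section contains the whole proof of Theorem \ref{thm:main1}. We begin with
the examples.

\begin{lemma}
\label{lem:examples}
The maps $f_i$, $f_{ij}$ and $f_{ijkl}$ are admissible and of general type.
\end{lemma}

\begin{proof}
The targets have Euler characteristics $2-2g\le-2$, $-1$ and $-1$. Let $I$ be
the set of vertices involved. The fiber over any point $c$ of the target is
$M\cap(Y\times\Sigma^{\sv\setminus I})$, where $Y\subseteq\Sigma^I$ is
respectively $\{c\}$, $\{(z+c,z)\mid z\in\Sigma\}$, or the $\PGL_2$--orbit of
$(0,1,\infty,c)$. In each case $Y$ is irreducible and its points have distinct
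coordinates. So the fiber is a nonempty Zariski open subset of an irreducible
variety, hence connected.
\end{proof}

Now let $f\colon M\to S=\oS\setminus B$ be a nonconstant regular map, with
$\chi(S)<0$. Let $I=I(f)\ne\emptyset$ be the set of vertices $j$ such that
$\partial f/\partial z_j$ is not identically zero. Fix $i\in I$, and write the
points of $\Sigma^{\sv}$ as $(z_i,w)$, with $w\in\Sigma^{\sv\setminus i}$.

A rational map from a smooth variety to a projective variety is regular outside
a closed set of codimension at least $2$. For
$f\colon\Sigma^{\sv}\dashrightarrow\oS$ this set has dimension at most $n-2$, so
it projects to a proper closed subset of $\Sigma^{\sv\setminus i}$. Hence $f$
defines a regular map
\[
\barf\colon\Sigma\times U\to\oS,
\]
for some nonempty Zariski open, and thus connected, set
$U\subseteq\Sigma^{\sv\setminus i}$. Shrink $U$ so that each $w\in U$ has
distinct coordinates, and no $\partial\barf/\partial z_j$ with $j\in I$ vanishes
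identically on $\Sigma\times\{w\}$. In particular, the maps
\[
\phi_w=\barf(\,\cdot\,,w)\colon\Sigma\to\oS\qquad(w\in U)
\]
are nonconstant. The next lemma is the key step.

\begin{lemma}
\label{lem:key}
Let $w\in U$.
\begin{enumerate}
\item[(a)] $\phi_w^{-1}(B)=\{w_j\mid j\in I\setminus i\}$, and $ij\in\se$ for
every $j\in I\setminus i$.
\item[(b)] If $I\ne\{i\}$, then $\phi_w$ is an isomorphism and $\chi(S)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T_{\oS}(-B)$ be the line bundle of vector fields vanishing on $B$. It has
degree $\chi(S)$. Near a point of $B$ it is generated by $t\,\partial_t$, where
$t$ is a local coordinate centered at that point. For $j\ne i$, choose a local
coordinate near $w_j$ and set
\[
\sigma_j=\frac{\partial\barf}{\partial z_j}\Big|_{\Sigma\times\{w\}}.
\]
This is a holomorphic section of $\phi_w^*T_{\oS}$, nonzero exactly when
$j\in I$. We view it as a meromorphic section of $\phi_w^*T$. As such, it can
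have poles only on $\phi_w^{-1}(B)$.

Let $p\in\phi_w^{-1}(B)$, and let $t$ be a coordinate centered at $\phi_w(p)$.
Since $(p,w)\notin M$ and $w$ has distinct coordinates, $p=w_k$ for a unique
$k$, and $ik\in\se$. Near $(p,w)$, the holomorphic function $t\circ\barf$ has no
zeros off the smooth hypersurface $\Delta_{ik}$, and it vanishes at $(p,w)$.
Using the same local coordinate for $z_i$ and $z_k$, we therefore have
\[
t\circ\barf=h\cdot(z_i-z_k)^m,
\]
with $m\ge1$ and $h$ holomorphic and nowhere zero. The coefficient of $\sigma_j$
in the frame $t\,\partial_t$ is the restriction to $\Sigma\times\{w\}$ of
\[
\frac{\partial}{\partial z_j}\log(t\circ\barf)
=\frac1h\frac{\partial h}{\partial z_j}-\delta_{jk}\,\frac{m}{z_i-z_k}.
\]
Thus $\sigma_j$ has no pole if $\phi_w(w_j)\notin B$. If $\phi_w(w_j)\in B$, it
has exactly one pole, which is simple.

In the second case $\sigma_j\ne0$, so $j\in I$. Conversely, if
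$j\in I\setminus i$, then
\[
\#\{\text{zeros of }\sigma_j\}-\#\{\text{poles of }\sigma_j\}
=\deg\phi_w\cdot\chi(S)\le-1,
\]
counting with multiplicities. So the pole must occur, that is,
$\phi_w(w_j)\in B$. This proves (a). Moreover, the left side is at least $-1$.
Hence $\deg\phi_w\cdot\chi(S)=-1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $f$ be admissible of general type. Since $i\in I$ was arbitrary, Lemma
\ref{lem:key}(a) shows that $I$ spans a complete subgraph. It is enough to
identify $f$ on the dense open set $M\cap(\Sigma\times U)$.

Suppose that $I=\{i\}$. Then $\phi=\phi_w$ does not depend on $w$, and
$f=\phi\circ\pr_i$. As $\phi$ is onto, (a) gives $B=\emptyset$. As
$\pr_i\colon M\to\Sigma$ is onto, the generic fiber of $f$ has at least
$\deg\phi$ components. So $\phi$ is an isomorphism, $g\ge2$, and $f$ is
equivalent to $f_i$.

Suppose that $|I|\ge2$. By the lemma, $\phi_w$ identifies $S$ with the
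complement of $|I|-1$ points in $\Sigma$, and $\chi(S)=-1$. Hence
\[
|I|=4-2g,
\]
and $g$ is $0$ or $1$. For $j\in I\setminus i$, the point
$\beta_j=\phi_w(w_j)$ of the finite set $B$ is continuous in $w$, hence
constant.

If $g=0$, write $I=\{i,j,k,l\}$ and identify $(\oS,\beta_j,\beta_k,\beta_l)$
with $(\PP^1,0,1,\infty)$. Then $\phi_w$ is the M\"obius transformation taking
$w_j,w_k,w_l$ to $0,1,\infty$. This says that $f=f_{jkli}$.

If $g=1$, write $I=\{i,j\}$. The map $z\mapsto\phi_w(z+w_j)$ is one of the
finitely many isomorphisms $(\Sigma,0)\to(\oS,\beta_j)$. By continuity, it is
the same isomorphism $\psi$ for all $w$. This says that $f=\psi\circ f_{ij}$.

The labelling of $I$ was arbitrary, so the set $I(f)$ determines the class of
$f$. Conversely, equivalent maps have the same set $I(f)$. By Lemma
\ref{lem:examples}, every complete subgraph of the appropriate size occurs.
\end{proof}

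\section{Malcev Lie algebras and $1$--formality}
\label{sec:mal}

We turn to Theorem \ref{thm:main2}. Let $\oM$ be a projective manifold and $D$ a
{\em hypersurface arrangement}, that is, a union of smooth hypersurfaces which is
locally a union of hyperplanes. We use the following facts from Dupont
\cite[Theorem 1.2 and \S\S 2, 5, 6]{D}.
\begin{itemize}
\item There is a finite-dimensional \cdga\ $A=A(\oM,D)$, defined over $\Q$,
which is a model of $\oM\setminus D$ in the sense of rational homotopy theory.
It has a second grading, by weight, which is preserved by $d$ and additive under
products.
\item $A^0=\kk$ and $A^1=H^1(\oM)\oplus\Div_D$, in weights $1$ and $2$, where
$\Div_D$ is the space of divisors supported on $D$. The weight $2$ part of $A^2$
is $H^2(\oM)$. The differential kills $H^1(\oM)$ and sends a divisor to its
class.
\item A regular map $\barf\colon\oM\to\oM'$ with $\barf^{-1}(D')\subseteq D$
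induces a \cdga\ map, which pulls back cohomology classes and divisors. It is a
quasi-isomorphism if $\barf$ restricts to an isomorphism of the complements.
\item In $A_{\G}=A(\Sigma^{\sv},D_{\G})$, write $G_{ij}$ for the divisor
$\Delta_{ij}$. Then
\[
A_{\G}^2=H^2(\Sigma^{\sv})\oplus\bigoplus_{ij\in\se}H^1(\Delta_{ij})\,G_{ij}
\oplus\OS^2 ,
\]
where $\OS^2$ is the quotient of $\bigwedge^2\Div_{D_\G}$ by one relation
$G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0$ for each triangle. The products into
the three summands are given by the cup product, restriction to $\Delta_{ij}$,
and the quotient map.
\end{itemize}

Let $x^s,y^s$ be the basis of $H^1(\Sigma)$ dual to $a^s,b^s$, and let $\omega$
be the class of a point. A lower index denotes pullback from a factor. The usual
formula for the class of the diagonal reads
\[
dG_{ij}=\omega_i+\omega_j+\sum_s(y^s_ix^s_j-x^s_iy^s_j).
\]
For a Lie algebra $\g$, we write an element of $A^1_{\G}\otimes\g$ as
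\[
\Omega=\sum_{i,s}(x^s_i\otimes a^s_i+y^s_i\otimes b^s_i)
+\sum_{ij\in\se}G_{ij}\otimes C_{ij},
\]
with coefficients $a^s_i,b^s_i,C_{ij}\in\g$, and define $u_i\in\g$ for $u\in H$
by linearity.

\begin{lemma}
\label{lem:flat}
$\Omega$ is flat if and only if its coefficients satisfy
\eqref{r1}--\eqref{r5}. Thus $\F(A_{\G},\g)=\Hom(L(g,\G),\g)$, naturally in
$\g$.
\end{lemma}

\begin{proof}
Expand $d\Omega+\frac12[\Omega,\Omega]$. The coefficient of $\omega_i$ gives
\eqref{r1}. The K\"unneth component $H^1\otimes H^1$ in positions $i,j$ gives
\eqref{r2}. Restriction to $\Delta_{ij}$ identifies the factors $i$ and $j$, so
the summand $H^1(\Delta_{ij})G_{ij}$ gives \eqref{r3} and \eqref{r4}. In
$\OS^2$, two edges not on a common triangle give the condition that their
coefficients commute, and a triangle gives
$[C_{ij},C_{jk}]=[C_{jk},C_{ki}]=[C_{ki},C_{ij}]$. With our convention on
non-edges, these conditions are \eqref{r5}.
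\end{proof}

The next result is proved in \cite{BMPP} through iterated integrals.
Papadima--Suciu \cite{PS} work with $1$--minimal models instead, and so do we.
The induction below is the standard obstruction argument of deformation theory,
cf.\ Goldman--Millson \cite{GM}.

\begin{prop}
\label{prop:malcev}
The Malcev Lie algebra $\m$ of $\pi_1(M)$ is isomorphic to the completion of
$L=L(g,\G)$, as a filtered Lie algebra.
\end{prop}

\begin{proof}
In this proof, a lower index $r$ denotes the $r$-th term of the lower central
series (its closure, for $\m$). Let $\MM$ be the union of the
Chevalley--Eilenberg cochain algebras of the quotients $\m/\m_r$. By Sullivan
\cite{S}, $\MM$ is the $1$--minimal model of $M$. So there is a \cdga\ map
$\MM\to A_{\G}$ which is bijective on $H^1$ and injective on $H^2$.

We claim that $\F(\MM,\n)\to\F(A_{\G},\n)$ is bijective for every
finite-dimensional nilpotent Lie algebra $\n$. We use induction on $\dim\n$, the
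case $\n=0$ being clear. Let $\z\subseteq\n$ be a central line, and let $R$ be
$\MM$ or $A_{\G}$. Lift a given element of $\F(R,\n/\z)$ to
$\Omega\in R^1\otimes\n$. The curvature
$\kappa=d\Omega+\frac12[\Omega,\Omega]$ lies in $R^2\otimes\z$, and
$d\kappa=[\kappa,\Omega]=0$. Adding $\eta\in R^1\otimes\z$ to $\Omega$ adds
$d\eta$ to $\kappa$. Hence a flat lift exists if and only if $\kappa$ vanishes
in $H^2(R)\otimes\z$. Since $R^0=\kk$, the flat lifts then form a torsor under
$H^1(R)\otimes\z$. The claim follows from the two properties of $\MM\to A_{\G}$.

A flat connection on the cochain algebra of a finite-dimensional Lie algebra is
the same as a homomorphism from that Lie algebra. So, when $\n_r=0$, the claim
and Lemma \ref{lem:flat} give a natural bijection
\[
\Hom(\m/\m_r,\n)=\F(\MM,\n)\cong\F(A_{\G},\n)=\Hom(L/L_r,\n).
\]
By Yoneda's lemma $\m/\m_r\cong L/L_r$, compatibly as $r$ varies. Now take the
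inverse limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For $g=0$, the linear relations \eqref{r1} only eliminate generators, and the
relations \eqref{r5} are quadratic. So the group is $1$--formal. Let $g\ge1$.
The first two steps below follow the computations in \cite[\S 3]{BMPP}.

{\em Relations \eqref{r1}--\eqref{r3} imply \eqref{r4} and \eqref{r5}.} Bracket
\eqref{r1} with $u_j$. Using \eqref{r3} on the left and \eqref{r2} on the right,
we get
\[
[u_j,C_{ij}]=\Big[C_{ij},\sum_s\big(\langle u,b^s\rangle a^s_i
-\langle u,a^s\rangle b^s_i\big)\Big]=[C_{ij},u_i],
\]
which is \eqref{r4}. Now $C_{kl}=[a^1_k,b^1_l]$ and
$C_{ik}+C_{jk}=[a^1_i+a^1_j,b^1_k]$ are brackets of elements commuting with
$C_{ij}$. This gives \eqref{r5}.

{\em If $g\ge2$, or if $\G$ has no triangle, then \eqref{r2} implies
\eqref{r3}.} Let $u\ne0$ and $ij\in\se$. If $g\ge2$, choose $v,v'$ orthogonal to
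$u$ with $\langle v,v'\rangle=1$. If $\G$ has no triangle, we may assume that
$ik\notin\se$; take $v'=u$ and choose $v$ with $\langle v,v'\rangle=1$. In both
cases $u_k$ commutes with $v_i$ and $v'_j$, hence with $[v_i,v'_j]=C_{ij}$. So
the group is $1$--formal.

{\em If $g=1$ and $\G$ has a triangle $123$, the group is not $1$--formal.}
Otherwise, passing to associated graded Lie algebras, $L(1,\G)$ would be
quadratic. Then \eqref{r3} would follow from \eqref{r1} and \eqref{r2}. Put
$(\lambda_1,\lambda_2,\lambda_3)=(1,1,-2)$, and $\lambda_i=0$ at all other
vertices. In the free Lie algebra on $H$, with $a=a^1$ and $b=b^1$, set
\[
u_i=\lambda_iu,\qquad C_{ij}=\lambda_i\lambda_j[a,b].
\]
Then $C_{ij}=0$ on non-edges and \eqref{r2} holds. So does \eqref{r1}, because
$\sum_i\lambda_i=0$. But $[a_3,C_{12}]=-2[a,[a,b]]\ne0$.
\end{proof}

\section{Rank two flat connections and resonance}
\label{sec:sl2}

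It remains to prove Theorem \ref{thm:main3}. Here $\kk=\C$ and $\g=\ssl_2$ or
$\sol_2$. As in \cite{BMPP,MPPS}, we rely on the fact that {\em the centralizer
of a nonzero element of $\g$ is the line it spans}. In particular, only $0$
commutes with two independent elements.

\begin{prop}
\label{prop:solve}
Let $\Omega\in\F(A_{\G},\g)\setminus\F^1(A_{\G},\g)$. For a suitable numbering
of the vertices, the following holds.
\begin{enumerate}
\item[(a)] If $g\ge2$, all coefficients other than the $u_1$ vanish.
\item[(b)] If $g=1$, then $12\in\se$, $u_2=-u_1$ for all $u$, and all
coefficients other than $u_1$, $u_2$, $C_{12}$ vanish.
\item[(c)] If $g=0$, then $1,2,3,4$ span a $K_4$, the coefficients of all other
edges vanish, and
\[
C_{34}=C_{12},\quad C_{24}=C_{13},\quad C_{14}=C_{23},\quad
C_{12}+C_{13}+C_{23}=0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Omega\notin\F^1(A_\G,\g)$, its coefficients do not lie on one line.

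Let $g\ge1$, and put $W_i=\{u_i\mid u\in H\}\subseteq\g$. Suppose first that all
$C_{ij}$ vanish. By \eqref{r2}, $[W_i,W_j]=0$ for $i\ne j$. If two of these
spaces were nonzero, all of them would lie on one line. So only one is nonzero,
say $W_1$. If $g=1$, then \eqref{r1} makes $W_1$ a line, which is excluded. Thus
$g\ge 2$ and (a) holds.

Suppose next that $C_{12}\ne0$. By \eqref{r2}, the map $u\mapsto u_1$ is
injective. So $2g\le3$, and $g=1$. For $k\ne1$ we have $[u_k,u_1]=0$, hence
$u_k\in\C u_1$ for every $u$. By linearity, $u_k=\lambda_ku_1$ with $\lambda_k$
independent of $u$. As $\dim W_1=2$, some $u_1$ does not commute with $C_{12}$.
Then \eqref{r3} gives $\lambda_k=0$ for $k\ne1,2$, and \eqref{r4} gives
$\lambda_2=-1$. By \eqref{r2}, (b) holds.

Let $g=0$. Two coefficients fail to commute, and by \eqref{r5} their edges meet;
call them $C_{12}$ and $C_{13}$. By \eqref{r5}, both commute with
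$C_{12}+C_{13}+C_{23}$ and with every $C_{kl}$, $k,l\ge4$. So these elements
vanish. Up to a scalar, $C_{12}+C_{13}+C_{23}=0$ is the only linear relation
among its three terms. For $k\ge4$, the elements $C_{1k}$, $C_{2k}$, $C_{3k}$
commute with $C_{23}$, $C_{13}$, $C_{12}$ respectively, and their sum is $0$ by
\eqref{r1}. Hence
\[
(C_{1k},C_{2k},C_{3k})=\lambda_k\,(C_{23},C_{13},C_{12})
\]
for a scalar $\lambda_k$. For $k\ne l$, the relation $[C_{1k},C_{2l}]=0$ gives
$\lambda_k\lambda_l=0$. Relation \eqref{r1} at the vertex $1$ gives
$\sum_k\lambda_k=1$. So one $\lambda_k$, say $\lambda_4$, equals $1$, and the
others vanish. The six coefficients in (c) are nonzero, so they belong to edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We use the representatives given by Theorem \ref{thm:main1}. For $g\ge1$ they
extend to $\Sigma^{\sv}$, and we take $(\oM,D)=(\Sigma^{\sv},D_{\G})$. For
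$g=0$, resolution of singularities gives a projective manifold $\oM$ and a map
$\pi\colon\oM\to\Sigma^{\sv}$, an isomorphism over $M$, such that
$D=\oM\setminus M$ has simple normal crossings and all the $f_{ijkl}$ extend to
$\oM$.

The algebra $A_f$ consists of $\C$, $H^1(\oS)\oplus\Div_B$ and $H^2(\oS)$, in
degrees $0$, $1$, $2$. Its Euler characteristic is $\chi(S)<0$, and
$\Div_B\cdot A^1_f=0$ for reasons of weight. The map $f^*\colon A_f\to A$ is
injective, because a surjection of projective manifolds is injective on
cohomology and on divisors.

{\em Proof of \eqref{eq:flat}.} The inclusion $\supseteq$ is clear. For the
other one, we go through the cases of Proposition \ref{prop:solve}. In case (a),
$\Omega$ lies in the image of $f_1^*$. In case (b),
\[
\Omega=(x^1_1-x^1_2)\otimes a^1_1+(y^1_1-y^1_2)\otimes b^1_1
+G_{12}\otimes C_{12}
\]
lies in the image of $f_{12}^*$. In both cases the preimage is flat, since $f^*$
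is injective.

Let $g=0$, and let $R$ be $A_{\G}$ or $A$. Both compactifications are rational
varieties, so their $H^1$ vanishes and $R^1$ has pure weight $2$. Thus $d\Omega$
has weight $2$, while $[\Omega,\Omega]$ has weight $4$, and is exact only if it
is zero. Therefore
\[
\F(R,\g)=\{\Omega\in H^1(R)\otimes\g\mid[\Omega,\Omega]=0
\text{ in }H^2(R)\otimes\g\}.
\]
So the quasi-isomorphism $\pi^*$ maps $\F(A_{\G},\g)$ onto $\F(A,\g)$, and it
preserves $\F^1$. Now take $\Omega$ as in (c), and put $f=f_{1234}$. From
\[
f=\frac{(z_4-z_1)(z_2-z_3)}{(z_4-z_3)(z_2-z_1)},\qquad
f-1=\frac{(z_4-z_2)(z_1-z_3)}{(z_4-z_3)(z_2-z_1)}
\]
we read off $\Omega=\dv(f)\otimes C_{23}+\dv(f-1)\otimes C_{13}$. Hence
$\pi^*\Omega$ is the image under $f^*$ of the flat connection
$([0]-[\infty])\otimes C_{23}+([1]-[\infty])\otimes C_{13}$.

{\em Proof of \eqref{eq:res}.} We follow the outline of
\cite[Proposition 4.1]{BMPP}. We prove directly the facts quoted there from
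\cite{MPPS}, and we use \eqref{eq:flat} in place of rank one resonance.

Let $\Omega'\in\F(A_f,\g)$. The complex $(A_f\otimes V,d_{\Omega'})$ lives in
degrees $0,1,2$ and has negative Euler characteristic, so its $H^1$ is nonzero.
The map $f^*$ is bijective in degree $0$ and injective in degree $1$, hence
injective on $H^1$. Thus $f^*\Omega'\in\RR^1_1(A,\theta)$.

Let $\eta\otimes x\in\Pi(A,\theta)$. If $\eta=0$, it lies in $\RR^1_1(A,\theta)$
because $H^1(A)\ne0$. If $\eta\ne0$, choose $v\notin\theta(x)V$. Then
$\eta\otimes v$ is a cocycle and not a coboundary. This proves $\supseteq$.

Conversely, let $\Omega\in\RR^1_1(A,\theta)\setminus\Pi(A,\theta)$. By
\eqref{eq:flat}, we may assume that $\Omega=\eta\otimes x$, with $d\eta=0$,
$\eta\ne0$ and $\theta(x)$ invertible. A complete $\theta(x)$--stable flag in
$V$ filters $(A\otimes V,d_\Omega)$, with quotients $(A,d+\lambda\eta)$, where
$\lambda\ne0$ runs through the eigenvalues. One of the quotients has nonzero
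$H^1$. So $d\zeta+\lambda\eta\zeta=0$ for some $\lambda\ne0$ and
$\zeta\in A^1\setminus\C\eta$. Choose $h,e\in\g$ with $[h,e]=e\ne0$. Then
\[
\lambda\eta\otimes h+\zeta\otimes e\in\F(A,\g)\setminus\F^1(A,\g).
\]
Applying \eqref{eq:flat} to this connection, we get $\eta=f^*\eta'$ for some
$f\in\cE(M)$. As $f^*$ is injective, $d\eta'=0$. Hence
$\Omega=f^*(\eta'\otimes x)$ lies in $f^*\F(A_f,\g)$.
\end{proof}

\begin{remark}
Take $\g=\sol_2$, and let $\theta$ be the character with $\theta(h)=1$. Applied
to the connections $\eta\otimes h$, formula \eqref{eq:res} says that the rank
one resonance variety of $A$ is $\{0\}\cup\bigcup_ff^*H^1(S)$, whenever
$H^1(M)\ne0$. This recovers the computation from which Theorem \ref{thm:main1}
is deduced in \cite[\S 2]{BMPP}.
\end{remark}

\end{document}
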